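\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\logic}[1]{\mathtt{#1}}
\newcommand{\Grzt}{\logic{Grz.t}}
\newcommand{\St}{\logic{S4.t}}
\newcommand{\biIPC}{\logic{biIPC}}
\newcommand{\biL}{\logic{biL}}
\newcommand{\past}{\blacklozenge}
\newcommand{\from}{\leftarrow}
\newcommand{\coneg}{{\sim}}
\newcommand{\up}{{\Uparrow}}
\newcommand{\down}{{\Downarrow}}
\newcommand{\lit}{\mathit{lit}}
\newcommand{\sub}{\mathit{sub}}
\newcommand{\md}{\mathit{md}}
\newcommand{\bd}{\mathit{bd}}
\newcommand{\DD}{\mathfrak{D}}
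\newcommand{\dd}{\mathfrak{d}}

\title{Uniform Interpolation for Bi-Intuitionistic Logic via Stable Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that bi-intuitionistic logic has uniform interpolation, so that Pitts' theorem survives the addition of co-implication. The same holds for the tense Grzegorczyk logic $\Grzt$. In both cases the interpolants are computable and can be made to respect polarities. The proof is phrased in terms of stable maps into finite filtrations, and its choice of maximal and minimal witnesses resembles the one that Bezhanishvili and Cleani used to prove Blok-Esakia theorems. We then show that the result is exceptional: the least bi-intuitionistic extension of a consistent superintuitionistic logic $\logic{L}$ has uniform interpolation if and only if $\logic{L}$ is intuitionistic or classical logic.
\end{abstract}

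\maketitle

\section*{Introduction}

A logic has \emph{uniform interpolation} when, for every formula $\varphi$ and variable $p$, there is a strongest $p$-free formula implied by $\varphi$ and a weakest $p$-free formula implying $\varphi$. These formulae behave like $\exists p\,\varphi$ and $\forall p\,\varphi$. The subject goes back to \emph{Pitts' theorem} \cite{Pitts}, which states that the intuitionistic propositional calculus $\logic{IPC}$ has this property. Semantic proofs were given by Visser \cite{Visser} and by Ghilardi and Zawadowski \cite{GZbook}. Visser also treated Grzegorczyk's logic $\logic{Grz}$, whereas the property fails for $\logic{S4}$ \cite{GZS4}. By a theorem of Maksimova \cite{Maksimova}, exactly seven consistent superintuitionistic logics have Craig interpolation, and all seven have uniform interpolation \cite{GZbook}.

\emph{Bi-intuitionistic logic} $\biIPC$, studied by Rauszer \cite{Rauszer}, adds to $\logic{IPC}$ a connective dual to implication. It has Craig interpolation, as shown by Kowalski and Ono \cite{KO}; see also \cite{LTGC}. On the other hand, Kowalski and Metcalfe \cite{KM} showed that the \emph{deductive} version of uniform interpolation, in which implication is replaced by global consequence, fails for $\biIPC$. To our knowledge, it has remained open whether Pitts' theorem itself extends to $\biIPC$. The closest positive result is Sano's recent proof of uniform interpolation for the basic tense logic \cite{Sano}, whose frames are not required to be transitive. The difficulty with $\biIPC$ is that its semantics is both transitive and two-directional. The semantic proofs for $\logic{IPC}$ rely on the fact that a finite amount of information can increase only finitely often along a path. This is lost once paths may go down as well as up.

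Bezhanishvili and Cleani \cite{BC} developed a method for $\biIPC$ and its tense companions based on the stable canonical rules of \cite{BBI}. A countermodel is described by a \emph{stable map} onto a finite filtration, subject to \emph{bounded domain conditions} for the two directions of the order. The filtration may contain proper clusters. Their main lemma overcomes this by observing that, over $\Grzt$, the domain conditions are always witnessed by maximal and minimal points of fibers. The map can then be rebuilt on another space, as long as these witnesses are respected.

In this paper we adopt their terminology and rebuild a stable map on a cover of an arbitrary sufficiently similar model. We obtain the following results.
\begin{enumerate}
\item $\Grzt$ and $\biIPC$ have uniform interpolation, and even uniform Lyndon interpolation. The interpolants are computable (Theorems~\ref{thm:grz} and~\ref{thm:bi}).
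\item If $\logic{L}$ is a consistent superintuitionistic logic, then the least extension of $\biIPC$ containing $\logic{L}$ has uniform interpolation iff $\logic{L}$ is intuitionistic or classical logic (Theorem~\ref{thm:class}).
\end{enumerate}
Thus five of Maksimova's seven logics lose uniform interpolation when co-implication is added, and no other logic gains it.

Several further ingredients come from earlier work. The anchors in our Main Lemma are a version of Visser's witnessing triples, and the auxiliary formulae $\square(\psi\to\square\psi)$ appear in his treatment of $\logic{Grz}$ \cite{Visser}. Polarities are handled as in Kurahashi's work \cite{Kurahashi}. The new step is to arrange the cover along a fence, so that each reversal of direction starts a new phase with its own measure of progress. The negative results adapt Maksimova's amalgamation method and the fixed point argument of Kowalski and Metcalfe.

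Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:trans} reduces the problem for $\biIPC$ to that for $\Grzt$. Section~\ref{sec:stable} introduces the stable maps we need. The positive results are proved in Section~\ref{sec:pitts} and the classification in Section~\ref{sec:class}. Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{CZ} for superintuitionistic logics, \cite{Esakia} for duality, and \cite{BC,Wolter} for the bi-intuitionistic and tense cases.

\subsection{Logics}

\emph{Bi-superintuitionistic} (bsi) formulae are built with $\land,\lor,\to,\from,\bot,\top$. We put $\neg\varphi:=\varphi\to\bot$ and $\coneg\varphi:=\top\from\varphi$. A \emph{bi-Heyting algebra} is a Heyting algebra with an operation $\from$ such that
\[a\from b\leq c\iff a\leq b\lor c.\]
Its congruences correspond to the filters closed under $\neg\coneg$ \cite{Kohler}. The operation $\neg\coneg$ is decreasing and preserves finite meets.

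A \emph{bsi logic} is the set of formulae valid in some class of bi-Heyting algebras, and $\biIPC$ is the least one. If $\logic{L}$ is a superintuitionistic (si) logic, then $\biL$ is the least bsi logic containing $\logic{L}$. Its algebras are the bi-Heyting algebras whose Heyting reduct validates $\logic{L}$.

\emph{Tense} formulae are built with $\land,\neg,\bot,\square,\past$. The duals of $\square$ and $\past$ are $\lozenge$ and $\blacksquare$. We write $\sub(\varphi)$ for the set of subformulae of $\varphi$ and $\md(\varphi)$ for its modal depth. $\St$ is the tense logic of preorders. $\Grzt$ is its normal extension by $\square(\square(p\to\square p)\to p)\to p$ and the same axiom for $\blacksquare$.

\subsection{Semantics and Duality}

In a preorder with a valuation, $\square\varphi$ is true at $x$ when $\varphi$ is true at all $y\geq x$, and $\past\varphi$ is true at $x$ when $\varphi$ is true at some $y\leq x$. Bsi formulae are evaluated in posets, with variables denoting upsets. Here $\varphi\from\psi$ is true at $x$ when some $y\leq x$ satisfies $\varphi$ but not $\psi$. We write $V(\varphi)$ for the truth set of $\varphi$, and $\up$ and $\down$ for upward and downward closure. A \emph{finite model} is a finite \emph{poset} with an arbitrary valuation.

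An order-preserving map $f$ is a \emph{p-morphism} if $f[\up x]=\up f(x)$ for all $x$. It is a \emph{bounded morphism} if also $f[\down x]=\down f(x)$ for all $x$. Pulling a valuation back along a bounded morphism preserves the truth of tense formulae.

Bi-Heyting algebras are dual to bi-Esakia spaces, and embeddings are dual to continuous surjective bounded morphisms. In these spaces $\up x$ and $\down x$ are closed, and every nonempty clopen set has a maximal point. If an Esakia space validates an si logic $\logic{L}$, then so do its subspaces $\up x$ and its continuous p-morphic images.

The \emph{canonical model} of a bsi logic, or of $\St$, is the dual of its free algebra on countably many generators. It is compact, the sets $V(\varphi)$ are clopen, the sets $\up x$ and $\down x$ are closed, and exactly the theorems are true everywhere.

An \emph{$\logic{L}$-frame} is a poset validating $\logic{L}$. Such a poset also validates $\biL$. Let $\logic{CPC}$ be classical logic, and put
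\begin{gather*}
\logic{KC}:=\logic{IPC}+\neg p\lor\neg\neg p,\qquad \logic{LC}:=\logic{IPC}+(p\to q)\lor(q\to p),\\
\bd_0:=\bot,\qquad \bd_{n+1}:=p_{n+1}\lor(p_{n+1}\to\bd_n).
\end{gather*}
The following facts are standard \cite{CZ}.

\begin{proposition}\label{prop:si}
Let $\logic{L}$ be an si logic.
\begin{enumerate}
\item The chain with $n+1$ points refutes $\bd_n$, and it is an $\logic{L}$-frame iff $\bd_n\notin\logic{L}$.
\item $\logic{KC}\not\subseteq\logic{L}$ iff the poset consisting of a root and two maximal points is an $\logic{L}$-frame.
\item In the dual of a $\logic{KC}$-algebra each $\up x$ is directed. In the dual of an $\logic{LC}$-algebra each $\up x$ is a chain, and all posets with this property are $\logic{LC}$-frames.
\item $\logic{LC}$ is the logic of finite chains, and $\logic{IPC}$ is the logic of the finite full $k$-ary trees, for $k\geq2$ ranging over the integers.
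\end{enumerate}
\end{proposition}

\subsection{Interpolation}

A \emph{literal} is a variable or a negated variable. The set $\lit(\varphi)$ contains $p$ when $p$ occurs positively in $\varphi$, and $\neg p$ when $p$ occurs negatively. Polarity is reversed by negation, by the left argument of $\to$ and by the right argument of $\from$.

\begin{definition}
Let $\Lambda$ be a bsi or tense logic, $\varphi$ a formula and $E$ a finite set of literals. A \emph{post-interpolant} of $\varphi$ for $E$ is a formula $\chi$ such that:
\begin{enumerate}
\item $\lit(\chi)\subseteq\lit(\varphi)\smallsetminus E$;
\item $\varphi\to\chi\in\Lambda$;
\item if $\varphi\to\psi\in\Lambda$ and $\lit(\psi)\cap E=\varnothing$, then $\chi\to\psi\in\Lambda$.
\end{enumerate}
\emph{Pre-interpolants} are defined by reversing the three implications. $\Lambda$ has \emph{uniform Lyndon interpolation} if both kinds of interpolant always exist. \emph{Uniform interpolation} is defined in the same way, with variables in place of literals.
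\end{definition}

Uniform Lyndon interpolation implies uniform interpolation: put both $p$ and $\neg p$ in $E$ for each variable $p$ to be eliminated. Uniform interpolation in turn implies \emph{Craig interpolation}: if $\varphi\to\psi\in\Lambda$, then $\varphi\to\chi,\ \chi\to\psi\in\Lambda$ for some $\chi$ whose variables occur in both $\varphi$ and $\psi$.

\section{Translations}\label{sec:trans}

The G\"odel translation $T$ from bsi to tense formulae commutes with $\land,\lor,\bot,\top$ and satisfies
\[Tp=\square p,\qquad T(\varphi\to\psi)=\square(\neg T\varphi\lor T\psi),\qquad T(\varphi\from\psi)=\past(T\varphi\land\neg T\psi).\]
Note that $\lit(T\varphi)=\lit(\varphi)$ and $T\varphi\leftrightarrow\square T\varphi\in\St$. A tense logic $\logic{M}\supseteq\St$ is a \emph{companion} of a bsi logic $\Lambda$ when $\Lambda=\{\varphi:T\varphi\in\logic{M}\}$. We use the following part of the Blok-Esakia theorem for tense logics.

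\begin{theorem}[{\cite{Wolter}, \cite[Section 4]{BC}}]\label{thm:BE}
$\Grzt$ is the greatest companion of $\biIPC$.
\end{theorem}

\begin{corollary}\label{cor:fmp}
$\Grzt$ is the tense logic of finite posets, and it is decidable.
\end{corollary}
\begin{proof}
By filtration \cite[Section 3]{BC}, $\biIPC$ is the bsi logic of finite posets. So the tense logic of finite posets is a companion of $\biIPC$. It contains $\Grzt$, and hence equals it. A finitely axiomatized logic with the finite model property is decidable.
\end{proof}

The next two lemmas extend a familiar argument for modal companions of si logics. Let $\chi^\circ$ result from $\chi$ by substituting $\square p$ for each variable $p$.

\begin{lemma}\label{lem:flat}
From a tense formula $\chi$ one can compute a bsi formula $\chi^\flat$ with $\lit(\chi^\flat)\subseteq\lit(\chi)$ and $T\chi^\flat\leftrightarrow\square\chi^\circ\in\St$.
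\end{lemma}
\begin{proof}
We show by induction that $\chi^\circ$ is equivalent to a combination, by $\land$ and $\lor$, of formulae of the forms $T\alpha$ and $\neg T\beta$ whose literals lie in $\lit(\chi)$. The atomic and Boolean cases are clear. Since $T$ commutes with $\land$ and $\lor$, such a combination can be put in conjunctive normal form $\bigwedge_i(\neg T\alpha_i\lor T\beta_i)$, or in disjunctive normal form $\bigvee_i(T\gamma_i\land\neg T\delta_i)$, without creating new literals. Applying $\square$ to the first gives $T\bigwedge_i(\alpha_i\to\beta_i)$. Applying $\past$ to the second gives $T\bigvee_i(\gamma_i\from\delta_i)$. This completes the induction, and the case of $\square$ provides $\chi^\flat$.
\end{proof}

\begin{lemma}[Reflection lemma]\label{lem:reflect}
Let $\logic{M}$ be a companion of $\Lambda$. If $\chi$ is a post-interpolant (resp.\ pre-interpolant) of $T\varphi$ in $\logic{M}$, then $\chi^\flat$ is one of $\varphi$ in $\Lambda$, for the same set of literals or variables.
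\end{lemma}
\begin{proof}
We have $\alpha\to\beta\in\Lambda$ iff $T\alpha\to T\beta\in\logic{M}$. Also, $T\alpha$ is equivalent in $\St$ to both $(T\alpha)^\circ$ and $\square T\alpha$. Substituting and applying $\square$ to both sides, we find that $T\alpha\to\chi\in\logic{M}$ implies $T\alpha\to\square\chi^\circ\in\logic{M}$, and so $\alpha\to\chi^\flat\in\Lambda$. Likewise $\chi\to T\alpha\in\logic{M}$ implies $\chi^\flat\to\alpha\in\Lambda$. Apply these two observations with $\alpha=\varphi$ and $\alpha=\psi$.
\end{proof}

\section{Stable Maps and Simulations}\label{sec:stable}

\subsection{Patterns}

A \emph{pattern} is a finite preorder $F$ with two families $\DD^\Uparrow,\DD^\Downarrow$ of subsets, called \emph{domains}. These are the data that define a tense stable canonical rule in \cite{BC}. We write $a<b$ when $a\leq b$ and $b\not\leq a$. The \emph{height} of $F$ is the greatest number of steps in a $<$-chain. We write $\varrho F$ for the poset of clusters of $F$, and $\varrho(a)$ for the cluster of $a$.

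\begin{definition}
Let $K$ be a poset. A map $f:K\to F$ is \emph{stable} if it is order preserving. It satisfies the \emph{bounded domain condition} (BDC) \emph{at} $x$ if the following hold.
\begin{enumerate}
\item If $\dd\in\DD^\Uparrow$ meets $\up f(x)$, then $f(y)\in\dd$ for some $y\geq x$.
\item If $\dd\in\DD^\Downarrow$ meets $\down f(x)$, then $f(y)\in\dd$ for some $y\leq x$.
\end{enumerate}
It satisfies the BDC \emph{strictly} if it does so at every $x$, and the witness $y$ can always be chosen so that either $y=x$ or $\varrho(f(y))\neq\varrho(f(x))$.
\end{definition}

Let $\varphi$ be a tense formula with $n$ subformulae of the form $\square\psi$ or $\past\psi$, and let $K$ be a finite model. Put
\[\Theta:=\sub(\varphi)\cup\{\square(\psi\to\square\psi):\square\psi\in\sub(\varphi)\}\cup\{\past(\neg\psi\land\past\psi):\past\psi\in\sub(\varphi)\}.\]
For $k\in K$ let $f(k)$ be the set of members of $\Theta$ true at $k$, and let $F:=f[K]$. Put $a\leq b$ when every formula in $a$ that begins with $\square$ or $\past$ belongs to $b$. The domains are
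\begin{align*}
\DD^\Uparrow&:=\bigl\{\{a\in F:\psi\notin a\}:\square\psi\in\sub(\varphi)\bigr\},\\
\DD^\Downarrow&:=\bigl\{\{a\in F:\psi\in a\}:\past\psi\in\sub(\varphi)\bigr\}.
\end{align*}
We call this the \emph{$\varphi$-pattern} of $K$. Its height is at most $2n$.

Formulae beginning with $\square$ or $\past$ denote upsets, so $f$ is stable. Together with reflexivity, this gives the following for $\square\psi,\past\psi\in\sub(\varphi)$:
\begin{equation}\label{eq:types}
\begin{split}
\square\psi\in a&\iff\psi\in b\text{ for all }b\geq a,\\
\past\psi\in a&\iff\psi\in b\text{ for some }b\leq a.
\end{split}
\end{equation}

As in \cite[Lemma 4.1]{BC}, we now pass to maximal and minimal witnesses. For us their advantage is that they leave the current cluster.

\begin{lemma}\label{lem:strict}
The map $f:K\to F$ satisfies the BDC strictly.
\end{lemma}
\begin{proof}
Let $\dd=\{a:\psi\notin a\}$, where $\square\psi\in\sub(\varphi)$, and suppose $\dd$ meets $\up f(k)$. If $f(k)\in\dd$, then $k$ is its own witness. Otherwise $\psi$ is true at $k$, and $\square\psi$ is false at $k$ by \eqref{eq:types}. Choose a maximal point $k'$ of $f^{-1}(\dd)$ above $k$. Then $\psi$ is false at $k'$ and true at all points strictly above $k'$. So $\square(\psi\to\square\psi)$ is true at $k'$. It is false at $k$, whence $f(k)<f(k')$.

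Now let $\dd=\{a:\psi\in a\}$, where $\past\psi\in\sub(\varphi)$, and suppose $\dd$ meets $\down f(k)$ but does not contain $f(k)$. Then $\neg\psi\land\past\psi$ is true at $k$. If $k'$ is a minimal point of $f^{-1}(\dd)$ below $k$, then $\past(\neg\psi\land\past\psi)$ is false at $k'$ and true at $k$. So $f(k')<f(k)$.
\end{proof}

For a point $w$ of a poset, let $B_0(w):=\{w\}$ and $B_{j+1}(w):=\up B_j(w)\cup\down B_j(w)$. The filtration theorem has the following local form.

\begin{lemma}\label{lem:filt}
Let $F$ be the $\varphi$-pattern of a finite model, let $d\geq\max(1,\md(\varphi))$, and let $w$ be a point of a finite model $W$. Let $g:B_d(w)\to F$ be stable and satisfy the BDC at all points of $B_{d-1}(w)$. Suppose that each variable $p$ of $\varphi$ is true at $x\in B_d(w)$ iff $p\in g(x)$. Then $\varphi$ is true at $w$ iff $\varphi\in g(w)$.
\end{lemma}
\begin{proof}
We show by induction on $\psi\in\sub(\varphi)$ that $\psi$ is true at $x\in B_{d-\md(\psi)}(w)$ iff $\psi\in g(x)$. The atomic and Boolean cases are immediate.

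Let $x\in B_{d-\md(\square\psi)}(w)$. The induction hypothesis for $\psi$ applies to all $y\geq x$. If $\square\psi\in g(x)$, then $\psi\in g(y)$ for all such $y$, by stability and \eqref{eq:types}. If $\square\psi\notin g(x)$, then \eqref{eq:types} and the BDC at $x$ give $y\geq x$ with $\psi\notin g(y)$. The case of $\past\psi$ is dual.
\end{proof}

\subsection{Simulations}

Fix a finite set $P$ of literals. For points $k,m$ of finite models $K,M$, put $k\sqsubseteq_0m$ when every literal in $P$ true at $k$ is true at $m$. Put $k\sqsubseteq_{j+1}m$ when $k\sqsubseteq_0m$ and the following hold, together with their analogues for $\leq$ in place of $\geq$:
\begin{enumerate}
\item for every $k'\geq k$ there is $m'\geq m$ with $k'\sqsubseteq_jm'$;
\item for every $m'\geq m$ there is $k'\geq k$ with $k'\sqsubseteq_jm'$.
\end{enumerate}
By induction, $k\sqsubseteq_{j+1}m$ implies $k\sqsubseteq_jm$.

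\begin{lemma}\label{lem:char}
Let $j\geq0$. Call a tense formula $\xi$ \emph{$(P,j)$-bounded} if $\lit(\xi)\subseteq P$ and $\md(\xi)\leq j$.
\begin{enumerate}
\item One can compute a finite set $\Xi(P,j)$ of $(P,j)$-bounded formulae containing an equivalent of every $(P,j)$-bounded formula.
\item For every point $k$ of a finite model there is a $(P,j)$-bounded formula $\chi^j_k$, true at $k$, such that $k\sqsubseteq_jm$ whenever $\chi^j_k$ is true at $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Push negations inwards. The result is a bounded lattice combination of literals from $P$ and, if $j>0$, of $(P,j-1)$-bounded formulae prefixed by one of $\square,\lozenge,\blacksquare,\past$. Now use induction and disjunctive normal forms.

(2) Let $\chi^0_k$ be the conjunction of the literals in $P$ true at $k$, and put
\[\chi^{j+1}_k:=\chi^0_k\land\bigwedge_{k'\geq k}\lozenge\chi^j_{k'}\land\square\bigvee_{k'\geq k}\chi^j_{k'}\land\bigwedge_{k'\leq k}\past\chi^j_{k'}\land\blacksquare\bigvee_{k'\leq k}\chi^j_{k'}.\qedhere\]
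\end{proof}

\section{Pitts Theorems}\label{sec:pitts}

\subsection{The Main Lemma}

We want to move a stable map from a model $K$ to a cover of a model $M$ which resembles $K$ up to a fixed depth. Each step through $M$ uses up some of this resemblance, and chains in $M$ may be arbitrarily long. The construction therefore pays only for steps that change cluster or direction.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $F$ be a pattern of height at most $s$, let $d\geq2$ be even, and put $N:=(d+1)(2s+2)$. Let $K,M$ be finite models, let $f:K\to F$ be a stable map satisfying the BDC strictly, and let $k_*\sqsubseteq_Nm_*$.

Then there are a finite poset $W$, a point $w\in W$, a bounded morphism $\pi:W\to M$ and a map $\kappa:B_d(w)\to K$ such that:
\begin{enumerate}
\item $\kappa(w)=k_*$ and $\pi(w)=m_*$;
\item $\kappa(x)\sqsubseteq_0\pi(x)$ for all $x\in B_d(w)$;
\item $f\circ\kappa$ is stable and satisfies the BDC at all points of $B_{d-1}(w)$.
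\end{enumerate}
\end{lemma}

\begin{convention}
In the proof, $\leq_i$, $<_i$ and $\DD^i$ stand for $\leq$, $<$ and $\DD^\Uparrow$ when $i$ is odd. They stand for $\geq$, $>$ and $\DD^\Downarrow$ when $i$ is even. Thus $\leq_i$ and $\leq_{i+1}$ are the two directions of any given order.
\end{convention}

\begin{proof}
For $a\in F$ let $h_i(a)\leq s$ be the greatest number of steps in a $<_i$-chain starting at $a$. For $0\leq i\leq d$ and $k\in K$ put
\[b_i(k):=(d-i)(2s+2)+2h_i(f(k)).\]
This number depends only on $i$ and $\varrho(f(k))$, and it is less than $N$. For all $k,k'\in K$ we have
\begin{align}
b_i(k')+2&\leq b_i(k)&&\text{if }f(k)<_if(k'),\label{eq:A}\\
b_{i+1}(k')+2&\leq b_i(k)&&\text{if }i<d.\label{eq:B}
\end{align}

\emph{The poset.} A \emph{node} is a triple $(i,k,m)\in\{0,\ldots,d\}\times K\times M$ such that $k\sqsubseteq_{b_i(k)}m$ and there is a pair $(k_0,m_0)$, called an \emph{anchor}, with
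\[\varrho(f(k_0))=\varrho(f(k)),\qquad m_0\leq_im,\qquad k_0\sqsubseteq_{b_i(k)+1}m_0.\]
If $k\sqsubseteq_{b_i(k)+1}m$, then $(i,k,m)$ is a node with anchor $(k,m)$. We call such a node \emph{self-anchored}. In particular, $w:=(0,k_*,m_*)$ is a node.

Let $W$ consist of all nodes, together with a new point $\bar m$ for each $m\in M$. Let $Z$ be the fence
\[0<1>2<3>\cdots>d<d+1,\]
so that $i<_{i+1}i+1$ in $Z$ for each $i\leq d$. Let $C$ be the poset $\varrho F$ with a new greatest element $\infty$. Define $c:W\to Z\times C\times M$ by
\[c(i,k,m):=(i,\varrho(f(k)),m),\qquad c(\bar m):=(d+1,\infty,m).\]
Put $x<y$ in $W$ iff $c(x)<c(y)$ in the product order. This relation is irreflexive and transitive, so $W$ is a finite poset.

Let $\pi(x)$ be the last coordinate of $c(x)$, and let $\kappa(i,k,m):=k$. The first coordinates of comparable points differ by at most $1$. Hence every point of $B_j(w)$, for $j\leq d$, is a node with first coordinate at most $j$. In particular $\kappa$ is defined on $B_d(w)$. Conditions (1) and (2) hold, and both $\pi$ and $f\circ\kappa$ are order preserving.

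\smallskip
\noindent\emph{Claim.} Let $x=(i,k,m)$ be a node and $b:=b_i(k)$. Suppose that either $j=i+1\leq d$, or $j=i$ and $f(k)<_if(k')$. If
\[k\leq_jk',\qquad m\leq_jm',\qquad k'\sqsubseteq_{b-1}m',\]
then $y:=(j,k',m')$ is a node and $x<_jy$.
\smallskip

Indeed, $b_j(k')+1\leq b-1$ by \eqref{eq:B} or \eqref{eq:A}, so $y$ is self-anchored. Since $f$ is stable, $c(x)\leq_jc(y)$. The inequality is strict in the first coordinate if $j=i+1$, and in the second if $j=i$. This proves the Claim.

\smallskip
\emph{$\pi$ is a bounded morphism.} The points $\bar m$ form a copy of $M$, so the required conditions hold at these points. Let $x=(i,k,m)$ be a node and $b:=b_i(k)$. Given $m'\neq m$ comparable with $m$, we must find a point over $m'$ on the same side of $x$.

Suppose first that $m<_im'$. Let $(k_0,m_0)$ be an anchor of $x$. Since $m_0\leq_im'$ and $k_0\sqsubseteq_{b+1}m_0$, there is $k'$ with $k_0\leq_ik'$ and $k'\sqsubseteq_bm'$. As $f(k_0)$ and $f(k)$ lie in one cluster, $f(k)\leq_if(k')$. If $f(k')$ lies in this cluster too, then $(i,k',m')$ is a node with anchor $(k_0,m_0)$. Otherwise $(i,k',m')$ is a self-anchored node by \eqref{eq:A}. In both cases $x<_i(i,k',m')$, because $m\neq m'$.

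Suppose next that $m<_{i+1}m'$. If $i=d$, then $m<m'$ and so $x<\bar m'$. If $i<d$, then $b\geq2$, and $k\sqsubseteq_bm$ gives $k'$ with $k\leq_{i+1}k'$ and $k'\sqsubseteq_{b-1}m'$. By the Claim, $(i+1,k',m')$ is the required point.

\smallskip
\emph{The BDC.} Let $x=(i,k,m)\in B_{d-1}(w)$. Then $i<d$, so $b:=b_i(k)\geq2$. Let $j\in\{i,i+1\}$ and $\dd\in\DD^j$, and suppose that $f(k)\leq_ja$ for some $a\in\dd$. If $f(k)\in\dd$, then $x$ is its own witness. Otherwise strictness gives $k'$ with
\[k\leq_jk',\qquad f(k')\in\dd,\qquad f(k)<_jf(k').\]
Since $k\sqsubseteq_bm$, there is $m'$ with $m\leq_jm'$ and $k'\sqsubseteq_{b-1}m'$. By the Claim, $y:=(j,k',m')$ is a node with $x<_jy$. It lies in $B_d(w)$, and $f(\kappa(y))\in\dd$.
\end{proof}

\begin{remark}
The domain conditions are obtained only within a fixed distance of $w$. This suffices for implications, but not for global consequence, which explains why our results are compatible with \cite{KM}.
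\end{remark}

\subsection{Main Results}

\begin{theorem}[Pitts theorem for $\Grzt$]\label{thm:grz}
$\Grzt$ has uniform Lyndon interpolation, and the interpolants are computable. If $\varphi$ has $n$ subformulae beginning with $\square$ or $\past$, then its interpolants can be taken of modal depth at most $(\md(\varphi)+3)(4n+2)$.
\end{theorem}
\begin{proof}
A pre-interpolant of $\varphi$ for $E$ is obtained by negating a post-interpolant of $\neg\varphi$ for the set of literals complementary to those in $E$. So we only consider post-interpolants.

Let $P:=\lit(\varphi)\smallsetminus E$, let $d$ be the least positive even number with $d\geq\md(\varphi)$, and let $N:=(d+1)(4n+2)$. Put
\[\chi:=\bigwedge\{\xi\in\Xi(P,N):\varphi\to\xi\in\Grzt\}.\]
This formula is computable by Corollary~\ref{cor:fmp}. It is $(P,N)$-bounded and implied by $\varphi$. Now let $\varphi\to\psi\in\Grzt$ with $\lit(\psi)\cap E=\varnothing$, and let $\chi$ be true at a point $m_*$ of a finite model $M$. By Corollary~\ref{cor:fmp}, it is enough to show that $\psi$ is true at $m_*$.

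Consider the formulae $\chi^N_k$, where $k$ ranges over the points of finite models at which $\varphi$ is true. By Lemma~\ref{lem:char} they fall into finitely many equivalence classes. The disjunction of a set of representatives is $(P,N)$-bounded and follows from $\varphi$, so it follows from $\chi$. Hence there are a finite model $K$ and a point $k_*$ satisfying $\varphi$ with $k_*\sqsubseteq_Nm_*$.

Let $f:K\to F$ be the map onto the $\varphi$-pattern of $K$. By Lemma~\ref{lem:strict}, the Main Lemma applies with $s=2n$ and gives $W,w,\pi,\kappa$. We define three valuations on $W$.

Let $V_2$ be the pullback along $\pi$ of the valuation of $M$. Let $V_1$ be the pullback along $\kappa$ of the valuation of $K$ on $B_d(w)$, and let it agree with $V_2$ elsewhere. By Lemma~\ref{lem:filt}, applied to $f\circ\kappa$, we have $w\in V_1(\varphi)$. By condition (2) of the Main Lemma, a literal from $P$ that is true at a point under $V_1$ is also true there under $V_2$.

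The third valuation $V$ is defined as follows. Given $x\in W$ and a variable $p$, let $\ell\in\{p,\neg p\}$ be the literal true at $x$ under $V_1$. If $\ell\in\lit(\varphi)$, let $V$ agree with $V_1$ on $p$ at $x$. Otherwise let it agree with $V_2$.

Every literal in $\lit(\varphi)$ that is true at a point under $V_1$ remains true there under $V$. By monotonicity $w\in V(\varphi)$. As $W$ is a finite poset, it follows that $w\in V(\psi)$.

Finally, suppose $\ell\in\lit(\psi)$ is true at $x$ under $V$. Either $V$ was defined to agree with $V_2$ there, or $\ell\in\lit(\varphi)$ and $\ell$ is true at $x$ under $V_1$. In the second case $\ell\in\lit(\varphi)\cap\lit(\psi)\subseteq P$. So in both cases $\ell$ is true at $x$ under $V_2$. By monotonicity again, $w\in V_2(\psi)$. Since $\pi$ is a bounded morphism, $\psi$ is true at $\pi(w)=m_*$.
\end{proof}

\begin{theorem}[Pitts theorem for $\biIPC$]\label{thm:bi}
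$\biIPC$ has uniform Lyndon interpolation, and the interpolants are computable. In particular, $\biIPC$ has uniform interpolation.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:grz} to $T\varphi$. Then use Theorem~\ref{thm:BE} and the Reflection lemma.
\end{proof}

As in \cite{Pitts}, the theorem has a consequence for arbitrary algebras. Let $A[x]$ be the bi-Heyting algebra obtained from $A$ by freely adjoining an element $x$.

\begin{corollary}
For every bi-Heyting algebra $A$, the embedding $A\to A[x]$ has both a left and a right adjoint.
\end{corollary}
\begin{proof}
Use the elements of $A$ and $x$ as variables. Let $\Delta$ be the set of $x$-free formulae with value $1$ in $A$. It is closed under $\land$ and $\neg\coneg$. So $\varphi\leq\psi$ holds in $A[x]$ iff $\delta\land\varphi\to\psi\in\biIPC$ for some $\delta\in\Delta$.

Let $\exists x\,\varphi$ and $\forall x\,\varphi$ be the post- and pre-interpolants of $\varphi$ for $x$, and let $\psi$ be $x$-free. Then $\varphi\to(\delta\to\psi)$ is a theorem iff $\exists x\,\varphi\to(\delta\to\psi)$ is. Likewise $\delta\land\psi\to\varphi$ is a theorem iff $\delta\land\psi\to\forall x\,\varphi$ is. Hence $\exists x$ and $\forall x$ induce the two adjoints.
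\end{proof}

\section{Extensions by Intuitionistic Axioms}\label{sec:class}

We now determine for which si logics $\logic{L}$ the logic $\biL$ has uniform interpolation. There are three obstacles, and together they exclude everything except $\logic{IPC}$ and $\logic{CPC}$.

\subsection{Finite Depth}

\begin{proposition}\label{prop:depth}
Let $\logic{L}\neq\logic{CPC}$ be a consistent si logic. If $\biL$ has Craig interpolation, then all finite chains are $\logic{L}$-frames.
\end{proposition}
\begin{proof}
Suppose not, and let $n$ be least with $\bd_n\in\logic{L}$. Then $n\geq2$, and the chain with $n$ points is an $\logic{L}$-frame. From $p_n\lor(p_n\to\bd_{n-1})\in\biL$ and the law defining $\from$ we get $\coneg p_n\to(p_n\to\bd_{n-1})\in\biL$. Hence
\[p_n\land\coneg p_n\to\bd_{n-1}\in\biL.\]
The two sides share no variables, so an interpolant would be equivalent to $\bot$ or $\top$. But on the chain with $n$ points the left side is satisfiable and the right side is refutable.
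\end{proof}

\subsection{Weak Excluded Middle}

The next lemma is a form of the argument in \cite{KM}. Let $t(p)$ be a formula obtained from $p$ by repeatedly applying the operations
\[\xi\land(\cdot),\qquad\xi\to(\cdot),\qquad(\cdot)\from\xi,\qquad\lozenge(\cdot)\]
that belong to the signature at hand, where $p$ does not occur in $\xi$. Put $t_0:=\top$ and $t_{n+1}:=t(t_n)$.

\begin{lemma}\label{lem:fix}
Let $(\Lambda,\heartsuit)$ be $(\logic{biLC},\neg\coneg)$ or $(\St,\square)$, and let $\varphi:=p\land\heartsuit(p\to t(p))$. If $\chi$ is $p$-free and $\varphi\to\chi\in\Lambda$, then $t_n\to\chi\in\Lambda$ for some $n$.
\end{lemma}
\begin{proof}
Work in the canonical model of $\Lambda$. In both cases its underlying Kripke frame validates $\Lambda$. Each of the listed operations is monotone and commutes with intersections of decreasing sequences of clopen truth sets. For the first two operations this is immediate. For the last two it follows by compactness, because $\down x$ and $\up x$ are closed.

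So the sets $V(t_n)$ decrease, and $U:=\bigcap_nV(t_n)$ is a fixed point of $t$. In the bsi case $U$ is an upset. Change the value of $p$ to $U$. Then $\varphi$ becomes true throughout $U$, while the value of $\chi$ is unchanged. Hence $U\subseteq V(\chi)$. By compactness, $V(t_n)\subseteq V(\chi)$ for some $n$.
\end{proof}

We apply the lemma to combs, which also play a central role in the study of $\logic{biLC}$ in \cite{BMM}.

\begin{proposition}\label{prop:kc}
If $\logic{KC}\subseteq\logic{L}\subseteq\logic{LC}$, then $\biL$ does not have uniform interpolation.
\end{proposition}
\begin{proof}
Put
\[t_{q,r}(p):=(q\land r)\to((q\land p)\from r),\qquad t(p):=t_{q,r}(t_{r,q}(p)),\]
and let $\varphi:=p\land\neg\coneg(p\to t(p))$.

In the canonical model of $\biL$ each $\up x$ is directed. So having a common upper bound is an equivalence relation, and its classes are both upsets and downsets. The formula $\neg\coneg\xi$ is true at $x$ iff $\xi$ is true throughout the class of $x$. Thus, if $\varphi$ is true at $x$, then $p$ implies $t(p)$ throughout this class. By monotonicity and induction, $p$ implies every $t_n$ there. Hence $\varphi\to t_n\in\biL$ for all $n$.

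Suppose $\chi$ is a post-interpolant of $\varphi$ for $p$. Since $\biL\subseteq\logic{biLC}$, Lemma~\ref{lem:fix} gives $n$ with $t_n\to\chi\in\logic{biLC}$. As $\chi\to t_{n+1}\in\biL$, we obtain $t_n\to t_{n+1}\in\logic{biLC}$.

Consider the comb with spine $s_0<\cdots<s_{2n}$ and additional minimal points $e_i$, where $\up e_i=\{e_i\}\cup\up s_i$. It is an $\logic{LC}$-frame. Make $q$ true on the spine and at the $e_i$ with $i$ even. Make $r$ true on the spine and at the $e_i$ with $i$ odd. Let $U_i:=\{s_j,e_j:i\leq j\leq2n\}$.

When $p$ denotes $U_i$, the formula $(q\land p)\from r$ denotes the upset generated by the $e_j$ with $j\geq i$ even. So $t_{q,r}(p)$ denotes $U_{i'}$, where $i'$ is the least even number with $i'\geq i$. The same holds for $t_{r,q}(p)$ and odd numbers. Therefore $V(t_j)=U_{2j}$ for all $j$. In particular $V(t_n)\neq\varnothing=V(t_{n+1})$, a contradiction.
\end{proof}

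The lemma also extends the example of \cite{GZS4} to the tense setting. So the least companion of $\biIPC$ cannot replace the greatest one in Theorem~\ref{thm:grz}.

\begin{proposition}
$\St$ does not have uniform interpolation.
\end{proposition}
\begin{proof}
Let $t(p):=\lozenge(q\land\lozenge(\neg q\land p))$ and $\varphi:=p\land\square(p\to t(p))$. Arguing inside $\up x$, we see that $\varphi\to t_n\in\St$ for all $n$. As before, a post-interpolant of $\varphi$ for $p$ would give $t_n\to t_{n+1}\in\St$ for some $n$. This fails at the root of the chain $0<1<\cdots<2n$, with $q$ true at the even points.
\end{proof}

\subsection{Forks}

In the remaining case we follow Maksimova's strategy of building frames by amalgamation. Her theorem does not apply directly, because only maps that are bounded in both directions can be amalgamated here.

\begin{lemma}[Amalgamation lemma]\label{lem:amalg}
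Suppose $\biL$ has Craig interpolation. Let $f:X\to Z$ and $g:Y\to Z$ be surjective bounded morphisms of finite $\logic{L}$-frames. Let $r$ be a minimal point of $X$, and let $Y$ have a root $r_Y$.

Then there are an Esakia space $S$ validating $\logic{L}$, with a root $e$, and continuous p-morphisms $u:S\to X$ and $v:S\to Y$ such that $f\circ u=g\circ v$. Moreover, $e$ is the unique point $x\in S$ with $u(x)=r$ and $v(x)=r_Y$.
\end{lemma}
\begin{proof}
Let $A,B,C$ be the algebras of upsets of $Z,X,Y$. Regard $A$ as the common subalgebra $B\cap C$. Take a variable $p_b$ for each $b\in B\cup C$. Let $\beta$ and $\gamma$ be the conjunctions of the biconditionals describing the operation tables of $B$ and $C$. Let $D$ be the quotient of the free $\biL$-algebra on these variables by the filter generated by the elements $(\neg\coneg)^n(\beta\land\gamma)$. The map $b\mapsto p_b$ induces homomorphisms $B\to D$ and $C\to D$ which agree on $A$.

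These are embeddings. Indeed, if $b,b'\in B$ have the same image, then for some $n$
\[(\neg\coneg)^n\gamma\to\bigl((\neg\coneg)^n\beta\to(p_b\leftrightarrow p_{b'})\bigr)\in\biL.\]
An interpolant contains only variables $p_a$ with $a\in A$. When each variable is evaluated as its index, the interpolant has value $1$ in $C$, hence in $A$, hence in $B$. So $b=b'$. The argument for $C$ is symmetric.

Dually, we have continuous surjective bounded morphisms $u:D_*\to X$ and $v:D_*\to Y$ with $f\circ u=g\circ v$, where $D_*$ is the dual of $D$. Choose $x$ with $u(x)=r$, and then $x'\leq x$ with $v(x')=r_Y$. By minimality of $r$ we have $u(x')=r$. So the clopen set $u^{-1}(r)\cap v^{-1}(r_Y)$ is nonempty. Let $e$ be a maximal point of it, and put $S:=\up e$.
\end{proof}

For finite rooted posets $R_1,\ldots,R_k$, let $\langle R_1,\ldots,R_k\rangle$ be their disjoint union with a new root added. Let $\bullet$ be the one-point poset, and let $G_k:=\langle\bullet,\ldots,\bullet\rangle$ be the fork with $k$ leaves. Thus $G_1$ and $\langle G_1\rangle$ are the chains with two and three points.

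A surjective p-morphism from a rooted poset onto a fork is always a bounded morphism, because every point lies above the root.

\begin{proposition}\label{prop:fork}
Suppose $\biL$ has Craig interpolation, and $G_2$ and $\langle G_1\rangle$ are $\logic{L}$-frames. Then $\logic{L}=\logic{IPC}$.
\end{proposition}
\begin{proof}
Call a finite poset \emph{good} if it is an $\logic{L}$-frame. In each of the four steps below we apply the Amalgamation lemma and define a p-morphism $h$ from $S$ onto the desired poset. The fibers of $h$ are Boolean combinations of fibers of $u$ and $v$, so $h$ is continuous and its image is good. When $X$ is rooted, $r$ is its root.

\smallskip
(a) \emph{If $\langle R\rangle$ is good, then so is $\langle R,\bullet\rangle$.}

Take $X=\langle R\rangle$, $Y=G_2$ and $Z=G_1$, and let $f,g$ send only the roots to the root. Then $u(x)=r$ iff $v(x)=r_Y$ iff $x=e$. So $S\smallsetminus\{e\}$ is the disjoint union of two nonempty upsets, namely the $v$-preimages of the two leaves, and $u$ maps both into $R$. One of them contains a point that $u$ sends to the root of $R$. Let $h$ agree with $u$ on this upset, send the other upset to $\bullet$, and send $e$ to the root.

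\smallskip
(b) \emph{Let $X$ be a good tree with a leaf $\ell$ that has a sibling, and let $\langle R,\bullet\rangle$ be good. Then the poset obtained from $X$ by replacing $\ell$ with $R$ is good.}

Take $Y=\langle R,\bullet\rangle$ and $Z=G_2$, with leaves $a,b$. Let $g$ send $R$ to $a$, the point $\bullet$ to $b$, and the root to the root. Let $f$ send $\ell$ to $a$, the points strictly below $\ell$ to the root, and all other points to $b$. This is a p-morphism because $\ell$ has a sibling.

Note that $u(x)=\ell$ iff $v(x)\in R$. Put $h(x):=v(x)$ for these points, and $h(x):=u(x)$ for the others. Then $h$ is order preserving. If $u(x)<\ell$, then $v(x)=r_Y$, so every point of $R$ is the $h$-image of a point above $x$. All other instances of the p-morphism condition are inherited from $u$ or $v$.

\smallskip
(c) \emph{If $G_k$ is good, then so is $\langle G_k\rangle$.}

Take $X=G_k$, let $Y$ be the chain $0<1<2$, and let $Z=G_1$. Let $f$ send only the root to the root, and let $g$ send $0$ and $1$ to the root. Let $h(x)$ be the new root if $v(x)=0$, and $h(x):=u(x)$ otherwise. Every point $x$ with $v(x)=0$ lies below a point $y$ with $v(y)=1$, and then $u(y)$ is the root of $G_k$. So $h$ is a p-morphism.

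\smallskip
(d) \emph{If $G_k$ is good and $k\geq2$, then $G_{k+1}$ is good.}

By (a), $\langle G_1,\bullet\rangle$ is good. Applying (b) to each leaf of $G_k$ shows that $Y:=\langle G_1,\ldots,G_1\rangle$, with $k$ branches, is good. Let $X$ be the six-point poset generated by
\[r<m<t,\qquad r<t',\qquad r'<m'<t'.\]
Its principal upsets are chains with at most three points and a copy of $\langle G_1,\bullet\rangle$, so $X$ is good.

Let $Z$ be the chain $0<1<2$. Let $g$ send each point of $Y$ to its level. Let $f$ send $r,r'$ to $0$, send $m,m'$ to $1$, and send $t,t'$ to $2$. Both are bounded morphisms; the points $r',m'$ were added to ensure this at $t'$.

On $S$ the map $u$ takes its values in $\{r,m,t,t'\}$, so $u(x)=r$ iff $v(x)=r_Y$ iff $x=e$. Hence $S\smallsetminus\{e\}$ is the disjoint union of the $k+1$ upsets
\[u^{-1}(t')\quad\text{and}\quad u^{-1}\{m,t\}\cap v^{-1}(Y_j)\quad(1\leq j\leq k),\]
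where $Y_j$ is the $j$-th branch of $Y$. The first is nonempty because $u$ is a p-morphism. For each $j$, some $x\in S$ is sent by $v$ to the lower point of $Y_j$. Then $f(u(x))=1$, so $u(x)=m$. Thus the other $k$ upsets are nonempty too. Let $h$ collapse each of the $k+1$ upsets to a leaf.

\smallskip
By (d), all $G_k$ with $k\geq2$ are good. By (c) and (a), so are all $\langle G_k,\bullet\rangle$. Starting from $G_k$ and repeatedly applying (b) with $R=G_k$, we find that every finite full $k$-ary tree is good. By Proposition~\ref{prop:si}(4), $\logic{L}=\logic{IPC}$.
\end{proof}

\subsection{The Classification}

\begin{theorem}\label{thm:class}
For a consistent si logic $\logic{L}$, the following are equivalent.
\begin{enumerate}
\item $\biL$ has uniform interpolation.
\item Some tense companion of $\biL$ has uniform interpolation.
\item $\logic{L}=\logic{IPC}$ or $\logic{L}=\logic{CPC}$.
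\end{enumerate}
\end{theorem}
\begin{proof}
$(3)\Rightarrow(2)$. For $\logic{IPC}$, use Theorems~\ref{thm:BE} and~\ref{thm:grz}. For $\logic{CPC}$, use the tense logic of a single reflexive point. There $\square$ and $\past$ are the identity, and $\varphi(\top)\lor\varphi(\bot)$ and $\varphi(\top)\land\varphi(\bot)$ are uniform interpolants of $\varphi(p)$.

$(2)\Rightarrow(1)$ is the Reflection lemma.

$(1)\Rightarrow(3)$. Assume $\logic{L}\neq\logic{CPC}$. Since $\biL$ has Craig interpolation, all finite chains are $\logic{L}$-frames by Proposition~\ref{prop:depth}. So $\logic{L}\subseteq\logic{LC}$. By Proposition~\ref{prop:kc}, $\logic{KC}\not\subseteq\logic{L}$, and hence $G_2$ is an $\logic{L}$-frame. Proposition~\ref{prop:fork} now gives $\logic{L}=\logic{IPC}$.
\end{proof}

\section{Conclusion and Further Work}\label{sec:concl}

We have shown that Pitts' theorem extends to bi-intuitionistic logic and to its greatest tense companion. It extends to no logic strictly between bi-intuitionistic and classical logic that is axiomatized by intuitionistic formulae. The positive result uses only a finite pattern, a stable map whose witnesses leave clusters, and a bound on the number of changes of direction.

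Three questions remain. First, our interpolants have quadratic modal depth in $\Grzt$, but the proof gives no elementary bound on their size. It would be useful to have such a bound, or a proof-theoretic construction in the style of Pitts. Second, we know that $\Grzt$ has uniform interpolation and $\St$ does not, but we have not classified the companions of $\biIPC$ lying between them. Third, Theorem~\ref{thm:class} does not cover bsi logics whose axioms make essential use of co-implication.

\begin{thebibliography}{99}

\bibitem{BBI} G. Bezhanishvili, N. Bezhanishvili and R. Iemhoff, \emph{Stable canonical rules}, Journal of Symbolic Logic 81 (2016), 284--315.

\bibitem{BC} N. Bezhanishvili and A. M. Cleani, \emph{Blok-Esakia theorems via stable canonical rules}, arXiv:2206.08863.

\bibitem{BMM} N. Bezhanishvili, M. Martins and T. Moraschini, \emph{Bi-intermediate logics of trees and co-trees}, Annals of Pure and Applied Logic 175 (2024).

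\bibitem{CZ} A. Chagrov and M. Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem{Esakia} L. Esakia, \emph{Heyting Algebras: Duality Theory}, Springer, 2019.

\bibitem{GZS4} S. Ghilardi and M. Zawadowski, \emph{Undefinability of propositional quantifiers in the modal system S4}, Studia Logica 55 (1995), 259--271.

\bibitem{GZbook} S. Ghilardi and M. Zawadowski, \emph{Sheaves, Games, and Model Completions}, Kluwer, 2002.

\bibitem{Kohler} P. K\"ohler, \emph{A subdirectly irreducible double Heyting algebra which is not simple}, Algebra Universalis 10 (1980), 189--194.

\bibitem{KM} T. Kowalski and G. Metcalfe, \emph{Uniform interpolation and coherence}, Annals of Pure and Applied Logic 170 (2019), 825--841.

\bibitem{KO} T. Kowalski and H. Ono, \emph{Analytic cut and interpolation for bi-intuitionistic logic}, Review of Symbolic Logic 10 (2017), 259--283.

\bibitem{Kurahashi} T. Kurahashi, \emph{Uniform Lyndon interpolation property in propositional modal logics}, Archive for Mathematical Logic 59 (2020), 659--678.

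\bibitem{LTGC} T. Lyon, A. Tiu, R. Gor\'e and R. Clouston, \emph{Syntactic interpolation for tense logics and bi-intuitionistic logic via nested sequents}, Proceedings of CSL 2020.

\bibitem{Maksimova} L. Maksimova, \emph{Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras}, Algebra and Logic 16 (1977), 427--455.

\bibitem{Pitts} A. M. Pitts, \emph{On an interpretation of second order quantification in first order intuitionistic propositional logic}, Journal of Symbolic Logic 57 (1992), 33--52.

\bibitem{Rauszer} C. Rauszer, \emph{Semi-Boolean algebras and their applications to intuitionistic logic with dual operations}, Fundamenta Mathematicae 83 (1974), 219--249.

\bibitem{Sano} K. Sano, \emph{Uniform interpolation of basic tense logic}, arXiv:2606.31887, 2026.

\bibitem{Visser} A. Visser, \emph{Uniform interpolation and layered bisimulation}, in G\"odel '96, Lecture Notes in Logic 6, Springer, 1996, 139--164.

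\bibitem{Wolter} F. Wolter, \emph{On logics with coimplication}, Journal of Philosophical Logic 27 (1998), 353--387.

\end{thebibliography}

\end{document}
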